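\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Averaged frames and the lifting of Kasparov products\\ to unbounded $KK$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\diag}{diag}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\kK}{\mathbb{K}}
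\newcommand{\ox}{\otimes}
\newcommand{\hotimes}{\mathbin{\tilde{\otimes}}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mesland and Rennie that two composable $KK$-classes can be represented by a correspondence and an unbounded Kasparov module, so that $S\ox1+1\ox_\nabla T$ represents their product. The proof covers all separable graded $C^*$-algebras. An averaging argument produces the frame in the bounded picture, and $S$ and $T$ are then power series in the bounded operators. No form of Kasparov's technical theorem or of the local-global principle is used, and the two summands of the product operator have compact anticommutator.
\end{abstract}

\tableofcontents
\parskip=5pt
\parindent=0pt

\section*{Introduction}

In this paper we show, by elementary $C^*$-algebraic arguments, that every Kasparov product is given by the formula
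\[
D=S\ox 1+1\ox_\nabla T
\]
for suitable unbounded representatives $S$ and $T$ of its factors and a Grassmann connection $\nabla$.

Baaj and Julg \cite{BJ} lifted individual classes and external products to the unbounded picture. Kucerovsky gave a criterion for recognising an internal product, and lifted two classes together with their product so that the criterion holds, \cite{Kuc1,Kuc2}. Conditions under which the formula for $D$ yields the product were developed in \cite{KL,Mes,MR,LM}. That such conditions can always be met is the main theorem of Mesland and Rennie, \cite[Theorem 4.27]{MR}. We prove it, with their notion of correspondence, as Theorem \ref{thm:main}:

\emph{For separable $C^*$-algebras $A,B,C$ and classes $x\in KK(A,B)$, $y\in KK(B,C)$, one can represent $y$ by an unbounded Kasparov module $(\B,F_C,T)$, and $x$ by a strongly complete correspondence $(\A,\E_\B,S,\nabla)$ for it. The operator $S\ox1+1\ox_\nabla T$ represents $x\ox_By$, and the anticommutator of its two summands is compact.}

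The argument of \cite{MR}, the only earlier one we know of, passes through approximate units in non-self-adjoint operator algebras, a strong form of quasicentrality, a refined technical theorem applied to linking algebras, and the local-global principle. We use none of these. There is a reason beyond economy to avoid them: the strong quasicentrality theorem, as stated in the February 2015 version of \cite{MR}, is false (Remark \ref{rmk:quasi}). All numbered references to \cite{MR} are to that version.

The difficulty is that $A$ acts by infinite matrices over $B$, so that estimates for commutators with finitely many elements of $B$ do not control commutators with $A$. We deal with this before introducing any unbounded operators. Section \ref{sec:frames} recalls the definitions and attaches a completely positive map to each frame. The maps attached to frames of the unitisation $B^+$ are called averaging maps. The key result of Section \ref{sec:av} is Proposition \ref{prop:average}:

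\emph{Each class in $KK(B,C)$ has a representative $(B,F_C,G)$ for which there are averaging maps $\Phi_l$ with $\|[\Phi_l(X),b]\|\to0$ for all $b\in B$ and all odd powers $X$ of $G$.}

For nuclear, trivially graded $B$, such maps come from Haagerup's approximate diagonals \cite{Haa}. For general $B$ we use Ces\`aro means together with a small compact perturbation of the representation. This is the new step. Gluing the maps $\Phi_l$ gives a frame whose bounded connections commute with $A$ modulo compact operators. In Section \ref{sec:lift} a single induction, based on Mazur's theorem, then produces $S$, $T$ and all the approximate units.

Several of the devices are borrowed. Passing from weak to norm convergence by convexity is due in this setting to Arveson \cite{Arv} and Akemann and Pedersen \cite{AP}, and is used in \cite[Lemma 4.17]{MR}. Gluing with the square roots of the increments of an approximate unit comes from \cite{Arv,Hig}. Ces\`aro means and the identity \eqref{eq:carre} are standard for Markov operators, and moving a compact operator into a distant copy of a representation is familiar from Voiculescu's theorem \cite{Voi}. Lifting by a series goes back to \cite{BJ}. Slowly growing functions of an operator, and lifts with compact commutators, appear in \cite{DM,GMR,Kaad}.

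Apart from the basic theory of $C^*$-modules and Kasparov modules, \cite{Bla,Lan}, we quote three results: the existence of ordinary quasicentral approximate units, the existence of essential representatives, and Kucerovsky's criterion. Each is stated where it is used.

\section{Frames, connections and correspondences}
\label{sec:frames}

This section fixes notation, proves two elementary lemmas, and recalls from \cite{MR} the definitions that enter the main theorem.

\subsection{Conventions and convexity}

{\bf The $C^*$-algebras $A,B,C$ are separable and $\mathbb{Z}_2$-graded, and all $C^*$-modules are graded and countably generated.}

Every grading is denoted $\gamma$, and $|e|$ is the degree of a homogeneous element $e$. Representations and commutators are graded, so $[X,Y]=XY-\gamma(Y)X$ for odd $X$. We put $B^+=B+\mathbb{C}1$, inside the multiplier algebra. A representation of $B$ on $F$ is \emph{essential} if $BF$ spans a dense subspace of $F$. For $e\in E_B$ we write $\ket e:F\to E\ox_BF$ for the operator $\xi\mapsto e\ox\xi$, and $\bra e$ for its adjoint. For bounded $Y$ on $E$ we often abbreviate $Y\ox1$ to $Y$.

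\begin{lemma}
\label{lem:convex}
Consider finitely many bounded sequences $(K^{(j)}_k)_k$ of compact operators between $C^*$-modules, each tending to $0$ pointwise. For all $n$ and $\varepsilon>0$ there are finitely supported convex coefficients $(\lambda_k)_{k\geq n}$ such that $\|\sum_k\lambda_kK^{(j)}_k\|<\varepsilon$ for every $j$.
\end{lemma}
\begin{proof}
By taking direct sums we may assume that there is one sequence $(K_k)$, in an algebra $\kK(M)$. If $u$ is a positive contraction in $\kK(M)$ and $\omega$ is a state, then $\|K_ku\|\to0$ and
\[
|\omega(K_k-K_ku)|\leq\|K_k\|(1-\omega(u))^{1/2}.
\]
Letting $u$ run through an approximate unit gives $\omega(K_k)\to0$. So $K_k\to0$ weakly, and Mazur's theorem applies.
\end{proof}

\subsection{Frames and averaging maps}

A \emph{frame} for $E_B$ is a countable family $(x_i)$ of homogeneous elements such that the finite partial sums of $\sum\ket{x_i}\bra{x_i}$ form an approximate unit for $\kK(E)$. Frames exist by the stabilisation theorem.

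Suppose that $B^+$ acts unitally on $F_C$. Let $\hat F=\bigoplus_iF$, where the $i$-th summand is graded by $(-1)^{|x_i|}\gamma$. For an operator $X$ on $F$ put $\hat X=\diag(\gamma^{|x_i|}(X))$. The column $v=(\bra{x_i})_i:E\ox_BF\to\hat F$ is an even isometry, and the \emph{map of the frame} is
\[
\Lambda:\End^*_C(F)\to\End^*_C(E\ox_BF),\qquad
\Lambda(X)=v^*\hat Xv=\sum_i\ket{x_i}\gamma^{|x_i|}(X)\bra{x_i}.
\]
It is unital and completely positive, and it commutes with $\gamma$. It also preserves pointwise convergence of bounded sequences.

A frame for the module $B^+$ is a homogeneous family $(w_j)$ in $B^+$ with $\sum w_jw_j^*=1$ in norm. We call its map
\[
\Phi(X)=\sum_jw_j\gamma^{|w_j|}(X)w_j^*
\]
an \emph{averaging map}. We regard the frame as part of the data, so that $\Phi$ makes sense in every unital representation of $B^+$. The composite $\Lambda\Phi$ is the map of the frame $(x_iw_j)_{i,j}$. In particular averaging maps are closed under composition. They are also closed under convex combinations, as one sees by rescaling and concatenating frames.

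\begin{lemma}
\label{lem:conn}
Let $e\in E$ and $K\in\kK(E)$. Let $X\in\End^*_C(F)$ be odd and self-adjoint, with $[X,b]$ compact for all $b\in B$. Then:\\
1) the operators $\hat Xv\ket e-v\ket{\gamma e}X$, \ $\Lambda(X)\ket e-\ket{\gamma e}X$ and $[\Lambda(X),K]$ are compact;\\
2) they tend to $0$ in norm if $X$ runs through a bounded sequence with $\|[X,b]\|\to0$ for all $b\in B$;\\
3) $\Phi(X)-X$ is compact for each averaging map $\Phi$, and if $X$ is compact then so is $\Lambda(X)K$.
\end{lemma}
\begin{proof}
The first operator is the column with entries $(-1)^{|x_i|}[X,\ip{x_i}{e}]$. The columns $v\ket e$ and $v\ket{\gamma e}$ are norm limits of their finite truncations, so 1) and 2) hold for it. Multiplication by $v^*$ gives the second operator. For the third we may take $K=\ket e\bra{e'}$, and then
\[
[\Lambda(X),K]=\big(\Lambda(X)\ket e-\ket{\gamma e}X\big)\bra{e'}
-\ket{\gamma e}\big(\Lambda(X)\ket{\gamma e'}-\ket{e'}X\big)^*.
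\]
Both parts of 3) follow from compactness of the second operator, the first part by taking $E=B^+$ and $e=1$.
\end{proof}

\subsection{Projective modules and correspondences}
\label{subsec:defs}

The definitions below are those of \cite[Sections 1, 3 and 4.1]{MR}. We write operators on $E\ox_BF$, whereas \cite{MR} transports them to $\hat F$ with $v$.

For an odd self-adjoint regular operator $T$, let $\Lip(T)$ be the algebra of adjointable operators that preserve $\Dom T$ and have adjointable commutator with $T$. An \emph{unbounded Kasparov module} $(\B,F_C,T)$ consists of an essential representation of $B$ on $F$, such an operator $T$ with $b(T\pm i)^{-1}$ compact for all $b\in B$, and a dense graded $*$-subalgebra $\B\subset B$ acting in $\Lip(T)$. The algebra $\B$ has the matrix norms given by
\[
\pi_T(b)=\begin{pmatrix}b&0\\ [T,b]&\gamma(b)\end{pmatrix},
\]
and is a \emph{differentiable algebra} if it is separable and complete. Here and below the original $C^*$-norm is included when the representation is not faithful. Assume that $\B$ is differentiable and has a bounded approximate unit.

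After inserting zeros, any frame can be indexed by $\mathbb{Z}\setminus\{0\}$, with $x_i$ even for $i>0$ and odd for $i<0$. Put $\chi_n=\sum_{|i|\leq n}\ket{x_i}\bra{x_i}$. Let $\cH_{\B^+}$ be the module of columns $(b_i)$ in $\B^+=\B+\mathbb{C}1$ for which $\sum\pi_T(b_i)^*\pi_T(b_i)$ converges in norm, and set
\[
\E=\{e\in E:(\ip{x_i}{e})_i\in\cH_{\B^+}\}.
\]
The frame is \emph{column finite} if every $x_j$ lies in $\E$. In that case the matrix $p=(\ip{x_i}{x_j})$, with domain $\{z\in\cH_{\B^+}:pz\in\cH_{\B^+}\}$, is an even symmetric idempotent defined on the standard basis vectors. Pairing with these vectors shows that it is self-adjoint. Its range is identified with $\E$, which is thus a \emph{projective operator module}.

Let $\Omega^1_T$ be the closed span of the operators $b[T,b']$, for $b,b'\in\B$. The Haagerup tensor product $E\hotimes_B\Omega^1_T$ is realised as the closed span of the operators $\ket e\omega$, with $e\in E$ and $\omega\in\Omega^1_T$. The \emph{Grassmann connection} of a column finite frame is
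\[
\nabla:\E\to E\hotimes_B\Omega^1_T,\qquad
\nabla(e)=\sum_i\ket{\gamma x_i}[T,\ip{x_i}{e}]=v^*\hat Tv\ket e-\ket{\gamma e}T.
\]
The operator $1\ox_\nabla T$ is the closure of $e\ox\xi\mapsto\gamma(e)\ox T\xi+\nabla(e)\xi$, that is, of $v^*\hat Tv$ on the algebraic tensor product $\E\ox_\B\Dom T$.

Let $\Fin_\B(\E)$ be the span of the operators $\ket e\bra{e'}$ with $e,e'\in\E$. For $K\in\Fin_\B(\E)$ the commutator $[1\ox_\nabla T,K]=v^*[\hat T,vKv^*]v$ is bounded. The module $\E^\nabla$ and the algebra $\kK(\E^\nabla)$ are the completions of $\E$ and $\Fin_\B(\E)$ in the matrix norms given by\footnote{In \cite[Section 3.2]{MR} the module $\E^\nabla$ is introduced as this completion, and is also described by convergence of the series for $\nabla(e)$. We work with the completion throughout.}
\[
\pi_\nabla(e)=\begin{pmatrix}\ket e&0\\ \nabla(e)&\ket{\gamma e}\end{pmatrix},\qquad
\pi_\nabla(K)=\begin{pmatrix}K&0\\ [1\ox_\nabla T,K]&\gamma(K)\end{pmatrix}.
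\]
The algebra $\End^*_\B(\E^\nabla)$ is the idealiser of $\pi_\nabla(\kK(\E^\nabla))$ in the adjointable operators on $(E\ox_BF)^{\oplus 2}$. Operators on $E$ are regarded as elements of it through the same formula $\pi_\nabla$. The module $\E$ is \emph{complete} if the convex hull of $(\chi_n)$ contains an approximate unit $(u_n)$ for $\kK(E)$ with $[1\ox_\nabla T,u_n]\to0$ strictly.

\begin{defn}[{\cite[Definition 4.1]{MR}}]
\label{def:corr}
A quadruple $(\A,\E_\B,S,\nabla)$ is a \emph{correspondence} for $(\B,F_C,T)$ if:\\
1) $\E$ is a complete projective operator module over $\B$;\\
2) $\A$ is dense in $A$ and acts in $\End^*_\B(\E^\nabla)\cap\Lip(S)$;\\
3) $S$ is odd, self-adjoint and regular on $E$, with $(S\pm i)^{-1}\in\End^*_\B(\E^\nabla)$ and $a(S\pm i)^{-1}\in\kK(\E^\nabla)$ for all $a\in\A$;\\
4) $\nabla$ maps $(S\pm i)^{-1}\E^\nabla$ into $\Dom(S\ox1)$, and $[\nabla,S](S\pm i)^{-1}:\E^\nabla\to E\hotimes_B\Omega^1_T$ is completely bounded.

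The correspondence \emph{represents} the class of $(\A,E_B,S)$. It is \emph{strongly complete} if $A$ has an approximate unit whose commutators with $S$ and with $1\ox_\nabla T$ tend to $0$ in norm.
\end{defn}

\section{Averaging and compact commutators}
\label{sec:av}

This section takes place in the bounded picture. Its aim is a frame whose map sends the odd powers of a Kasparov operator to operators that commute, modulo compacts, with a given separable algebra of endomorphisms.

\subsection{Pure Kasparov modules and Ces\`aro means}

\begin{defn}
A Kasparov module $(B,F_C,G)$ is \emph{pure} if it is essential, $G$ is a self-adjoint contraction, and $G^k\to0$ pointwise. A representation has \emph{infinite multiplicity} if it commutes with a sequence of even adjointable isometries $V_j$ such that $V_j^*\to0$ pointwise.
\end{defn}

\begin{lemma}
\label{lem:pure}
Every class in $KK(B,C)$ has a pure representative of infinite multiplicity.
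\end{lemma}
\begin{proof}
Every class has an essential representative $(B,F_0,G_0)$, by \cite[Lemma 2.8]{Kas}, and we may take $G_0$ to be a self-adjoint contraction, \cite[Section 17.4]{Bla}. On an infinite dimensional separable graded Hilbert space $H$, choose an odd self-adjoint $J$ such that $q=1-J^2$ is the projection onto an even unit vector. Let $B$ act on the second factor of the graded tensor product $F=H\ox F_0$. This representation is essential and has infinite multiplicity. With the operator $G'=q\ox G_0+J\ox1$ we obtain the sum of the original module and a degenerate one.

Let $\kappa\in\kK(F)$ be an even strictly positive contraction. Then $G=(1-\kappa)G'(1-\kappa)$ is a compact perturbation of $G'$, and $G^2\leq(1-\kappa)^2\leq1-\kappa$. Hence
\[
\|G^k\kappa^{1/2}\|^2\leq\|G^{2k}(1-G^2)\|\to0.
\]
Since $\kappa$ has dense range, $G^k\to0$ pointwise.
\end{proof}

{\bf Until the end of Section \ref{subsec:perturb} we fix such a module $(B,F_C,G)$, with representation $\varphi_0$, and an even strictly positive contraction $\kappa\in\kK(F)$.}

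Choose homogeneous self-adjoint $w_1,w_2,\dots$ spanning a dense subspace of $B$, with $\sum\|w_j\|^2\leq1$, and put $w_0=(1-\sum_{j\geq1}w_j^2)^{1/2}$. Let $P$ be the averaging map of the frame $(w_j)_{j\geq0}$.

Let $\cR$ be the set of unital representations $\varphi$ of $B^+$ on $F$ such that $\varphi-\varphi_0$ takes compact values. Each of them forms a Kasparov module with $G$. Write $v_\varphi$ for the column $(\varphi(w_j))_j$. The tails of these columns are uniformly small, so $\|v_\varphi-v_\psi\|$ is a complete metric on $\cR$ which induces the point-norm topology.

For $\varphi\in\cR$ and homogeneous self-adjoint $X$, put $\partial X=\hat Xv_\varphi-v_\varphi X$ and $\Gamma(X)=(\partial X)^*\partial X$. We use the same formula for $\partial X$ when $X$ is arbitrary. Suppressing $\varphi$, we have
\begin{equation}
\label{eq:carre}
\Gamma(X)=\sum_j[X,w_j]^*[X,w_j]=P(X^2)-X^2+\big(X-P(X)\big)X+X\big(X-P(X)\big).
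\end{equation}
On contractions, $\|\Gamma(X)\|\leq4$ and $\|\Gamma(X)-\Gamma(X')\|\leq8\|X-X'\|$. The \emph{defect} of an averaging map $\Phi$ in the representation $\varphi$ is
\[
\Delta(\varphi,\Phi)=\sum_{k\geq1}2^{-k}\,\Gamma\big(\Phi(G^{2k-1})\big).
\]
It is even and positive, has norm at most $4$, and is compact by Lemma \ref{lem:conn}. For fixed $\Phi$ it depends continuously on $\varphi$. Our goal is to make it small in norm. The first step is to cover a defect by an almost central operator whose average is small.

\begin{lemma}
\label{lem:cesaro}
For $\varphi\in\cR$ and $\delta>0$ there are an averaging map $\Psi$ and an even compact operator $0\leq h\leq1$ such that
\[
\|\partial h\|<\delta,\qquad\|(1-h)\Delta(\varphi,\Psi)\|<\delta,\qquad\|\Psi(h^2)\|<\delta^2.
\]
\end{lemma}
\begin{proof}
The averaging maps $\Psi_N=\frac1N\sum_{n=0}^{N-1}P^n$ commute with $P$ and satisfy $\|\Psi_NP-\Psi_N\|\leq2/N$. Take $X=\Psi_N(G^{2k-1})$ in \eqref{eq:carre} and apply $\Psi_N$. This gives $\|\Psi_N(\Gamma(X))\|\leq6/N$. So $\Delta_N=\Delta(\varphi,\Psi_N)$ satisfies
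\begin{equation}
\label{eq:rare}
\|\Psi_N(\Delta_N^2)\|\leq4\|\Psi_N(\Delta_N)\|\leq24/N.
\end{equation}
Let $L$ be the set of bounded sequences $(y_N)$ in $\kK(F)$ with $\|\Psi_N(y_N^*y_N)\|\to0$. It is a closed $\gamma$-invariant left ideal in the $C^*$-algebra of bounded sequences in $\End^*_C(F)$. For positive $Y$, the operator $w_jYw_j$ is one of the positive terms in the sum defining $P(\gamma^{|w_j|}(Y))$. Therefore
\[
\|\Psi_N(w_jYw_j)\|\leq\|\Psi_NP(Y)\|\leq\|\Psi_N(Y)\|+2\|Y\|/N.
\]
Thus $Lw_j\subset L$, and so $L\varphi(B^+)\subset L$, where $\varphi(B^+)$ is embedded as constant sequences. It follows that the $C^*$-algebra $\cN=L\cap L^*$ is an ideal in the $C^*$-algebra generated by $\cN$ and $\varphi(B^+)$. By \eqref{eq:rare} it contains the sequence $(\Delta_N)$.

A closed ideal in a $C^*$-algebra has an approximate unit of positive contractions that asymptotically commutes with each element of the algebra, \cite{AP,Arv}. Averaging with $\gamma$, we may take such an approximate unit for $\cN$ to be even. A sufficiently late term $(h_N)$ satisfies $\|(1-h_N)\Delta_N\|<\delta$ and $\|\partial h_N\|<\delta$ for all $N$. For the second estimate we only need to control finitely many $[h_N,w_j]$, because the tail of $v_\varphi$ is small. Since $(h_N)\in L$, we can take $\Psi=\Psi_N$ and $h=h_N$ with $N$ large.
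\end{proof}

\subsection{Perturbing the representation}
\label{subsec:perturb}

We now use $h$ to rotate the defect into a distant copy of the representation. The rotation changes the representation only slightly because $h$ is almost central. It creates almost no new defect because $\Psi(h^2)$ is small.

\begin{lemma}
\label{lem:rotate}
Let $\varphi\in\cR$ have infinite multiplicity and let $\varepsilon>0$. Then $\varphi$ is joined, by a path in $\cR$ which stays within distance $\varepsilon$ of $\varphi$, to a representation $\psi=U\varphi U^*$, with $U$ an even unitary, such that $\|\kappa\Delta(\psi,\Psi)\|<\varepsilon$ for some averaging map $\Psi$.
\end{lemma}
\begin{proof}
Take $\Psi$ and $h$ from Lemma \ref{lem:cesaro}, and put $\Delta=\Delta(\varphi,\Psi)$. The maps $\partial$, $\Gamma$ and $\Psi$ are computed in $\varphi$, and $O(\delta)$ denotes an operator whose norm is at most an absolute constant times $\delta$.

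Choose an even isometry $V$ commuting with $\varphi$ such that $\kappa V$, $hV$ and $\Delta V$ have norm less than $\delta$. Set
\[
W=Vh-hV^*,\qquad U_\theta=e^{\theta W}\quad(0\leq\theta\leq\pi/2),\qquad U=U_{\pi/2}.
\]
The operator $W$ is even, compact and skew-adjoint, so $U_\theta\varphi U_\theta^*$ is a path in $\cR$. Since $\partial V=\partial V^*=0$, its distance from $\varphi$ is $\|\partial U_\theta\|\leq\theta\|\partial W\|\leq\pi\delta$.

Write $\Psi(X)=v_\Psi^*\hat Xv_\Psi$. Then $\|\hat hv_\Psi\|^2=\|\Psi(h^2)\|<\delta^2$, and therefore
\[
\hat Wv_\Psi=\hat V\hat hv_\Psi-\hat hv_\Psi V^*=O(\delta).
\]
Hence $\hat Uv_\Psi=v_\Psi+O(\delta)$, so that $\Psi(U^*XU)=\Psi(X)+O(\delta)$ for every contraction $X$. For $\psi=U\varphi U^*$ we obtain
\begin{equation}
\label{eq:conj}
\Delta(\psi,\Psi)=U\Big(\sum_{k\geq1}2^{-k}\,\Gamma\big(\Psi(U^*G^{2k-1}U)\big)\Big)U^*=U\Delta U^*+O(\delta).
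\end{equation}
The choices of $h$ and $V$ give $W\Delta=V\Delta+O(\delta)$ and $WV\Delta=-\Delta+O(\delta)$. So the derivative of $U_\theta^*(\cos\theta+V\sin\theta)\Delta$ with respect to $\theta$ is $O(\delta)$, and integration gives $U\Delta=V\Delta+O(\delta)$. As $\|\kappa V\|<\delta$, Equation \eqref{eq:conj} yields $\kappa\Delta(\psi,\Psi)=O(\delta)$. It remains to take $\delta$ small.
\end{proof}

\begin{prop}
\label{prop:average}
Every class in $KK(B,C)$ has a pure representative $(B,F_C,G)$ for which there are averaging maps $\Phi_l$ with
\[
\lim_{l\to\infty}\|[\Phi_l(G^{2k-1}),b]\|=0\qquad\text{for all }k\geq1\text{ and }b\in B.
\]
\end{prop}
\begin{proof}
Let $\cR_n$ be the open set of those $\varphi\in\cR$ for which there are an averaging map $\Psi$ and $b\in B$ with
\[
\|\kappa\Delta(\varphi,\Psi)\|<1/n,\qquad\|\varphi(b)\kappa-\kappa\|<1/n.
\]
The second inequality can be met whenever $\varphi$ is essential. Start from $\varphi_0$ and $r_0=1$. Inductively, Lemma \ref{lem:rotate} gives a unitary conjugate $\varphi_n\in\cR_n$ of $\varphi_{n-1}$, joined to it by a path within distance $r_{n-1}$ of $\varphi_{n-1}$. It is again essential and of infinite multiplicity. Choose $0<r_n\leq r_{n-1}/2$ so that the closed ball of radius $2r_n$ about $\varphi_n$ lies in $\cR_n$.

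The sequence $(\varphi_n)$ converges to some $\varphi\in\bigcap_n\cR_n$. The concatenated paths extend continuously to the endpoint $\varphi$. They give a homotopy of Kasparov modules with constant operator $G$, so the class is unchanged. Moreover $\varphi$ is essential, because $\kappa$ has dense range and lies in the closure of $\varphi(B)\kappa$.

There are averaging maps $\Psi^{(n)}$ with $\|\Delta(\varphi,\Psi^{(n)})\kappa\|\to0$, so these compact defects tend to $0$ pointwise. As $\Gamma(X)$ is the square modulus of a linear function of $X$, we have
\[
0\leq\Delta\Big(\varphi,\sum\lambda_n\Psi^{(n)}\Big)\leq\sum\lambda_n\Delta(\varphi,\Psi^{(n)})
\]
for convex coefficients $\lambda_n$. Lemma \ref{lem:convex} therefore gives averaging maps $\Phi_l$ with $\|\Delta(\varphi,\Phi_l)\|\to0$. By \eqref{eq:carre}, $[\Phi_l(G^{2k-1}),w_j]\to0$ for all $j$ and $k$. The $w_j$ with $j\geq1$ span a dense subspace of $B$, so the proof is complete.
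\end{proof}

\subsection{Gluing frames}

The maps $\Phi_l$ control commutators with compact endomorphisms of a module $E_B$. To reach noncompact endomorphisms we cut $E$ into compact pieces and use a different $\Phi_l$ on each piece.

\begin{prop}
\label{prop:frame}
Let $(B,F_C,G)$ be as in Proposition \ref{prop:average}, and let $Y_1,Y_2,\dots$ be homogeneous adjointable operators on a $C^*$-module $E_B$. Then $E$ has a frame whose map $\Lambda$ satisfies
\[
[\Lambda(G^{2k-1}),Y]\in\kK(E\ox_BF)
\]
for all $k\geq1$ and all $Y$ in the $C^*$-algebra generated by $\kK(E)$ and the $Y_j$.
\end{prop}
\begin{proof}
Take any frame $(y_i)$, with map $\Lambda_0$. Apply Lemma \ref{lem:convex} to the commutators of the $Y_j$ with the partial sums of $\sum\ket{y_i}\bra{y_i}$, using successive disjoint ranges of indices. This gives an increasing even approximate unit $0=q_0\leq q_1\leq\cdots$ for $\kK(E)$ with $\sum_n\|[q_n,Y_j]\|<\infty$ for all $j$. Put $c_n=(q_n-q_{n-1})^{1/2}$. Then
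\begin{equation}
\label{eq:telescope}
\sum_n\|[c_n^2,Y_j]\|<\infty,\qquad\sum_n[c_n^2,Y_j]=0.
\end{equation}
For integers $l(n)$ to be chosen, multiply the frame of $\Lambda_0\Phi_{l(n)}$ by $c_n$, and take the union over $n$. Since $\sum c_n^2=1$ pointwise, the result is a frame, and its map is
\[
\Lambda(X)=\sum_nc_nX_nc_n,\qquad X_n=\Lambda_0\big(\Phi_{l(n)}(X)\big).
\]
For $X=G^{2k-1}$ and $Y=Y_j$ we have the identity
\[
[c_nX_nc_n,Y]=X_n[c_n^2,Y]-[X_n,c_n]c_nY+[X_n,Yc_n]c_n.
\]
By Lemma \ref{lem:conn}, the last two terms are compact, and for fixed $n$ they tend to $0$ as $l(n)\to\infty$. Choose $l(n)$ so that they have norm at most $2^{-n}$ whenever $j,k\leq n$. All three terms on the right are then summable in norm over $n$.

By Lemma \ref{lem:conn} 3), the first term differs from $\Lambda_0(X)[c_n^2,Y]$ by a compact operator. The operators $\Lambda_0(X)[c_n^2,Y]$ sum to $0$ by \eqref{eq:telescope}, so $[\Lambda(X),Y]$ is compact. The case $Y\in\kK(E)$ is Lemma \ref{lem:conn} 1), and the property passes to the generated $C^*$-algebra.
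\end{proof}

\begin{rmk}
\label{rmk:quasi}
In \cite{MR} infinite matrices are handled by Theorem 4.13. It asserts that an ideal with bounded approximate unit in a unital operator algebra $\B$ has an approximate unit which, acting by scalar matrices, is quasicentral for $\End^*_\B(\cH_\B)$. Consider the ideal $\kK(\ell^2)$ in its unitisation, and let $Z=\diag(k_i)$ with $(k_i)$ dense in the unit ball of $\kK(\ell^2)$. For compact $u$ we have
\[
\|[u\cdot\mathrm{Id},Z]\|=\sup_i\|[u,k_i]\|\geq\|u\|,
\]
as one sees by testing against $\ket\xi\bra\eta$ for unit vectors $\xi,\eta$ with $\eta\to0$ weakly. So no approximate unit is quasicentral for $Z$. Propositions \ref{prop:average} and \ref{prop:frame} take the place of that assertion.
\end{rmk}

\section{Lifting and the Kasparov product}
\label{sec:lift}

Let $x\in KK(A,B)$ and $y\in KK(B,C)$. Represent $x$ by a pure module $(A,E_B,G_1)$, and $y$ by a module $(B,F_C,G_2)$ as in Proposition \ref{prop:average}. Write $M=E\ox_BF$.

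{\bf We fix a frame $(x_i)_{i\neq0}$ for $E$, given by Proposition \ref{prop:frame}, such that every $\Lambda(G_2^{2k-1})$ has compact commutators with the $C^*$-algebra generated by $A$, $G_1$ and $\kK(E)$.}

All the commutators we need are now compact, so Lemma \ref{lem:convex} can make them summable.

\subsection{Choosing the unbounded operators}

Since $1-G_j^{2k}\to1$ pointwise, the representations $g\mapsto g(G_j)$ of $C_0(-1,1)$ are essential. Hence
\[
M_0=\operatorname{span}\{x_i\ox g(G_2)\xi:\ i\neq0,\ g\in C_c(-1,1),\ \xi\in F\}
\]
is a dense graded submodule of $M$. The finite rank operators built from $M_0$ form a dense graded $*$-subalgebra of $\kK(M)$, which therefore contains an approximate unit for $\kK(M)$.

Consider the following six sequences: the odd powers of $G_1$; the odd powers of $G_2$; an approximate unit for $A$; one for $B$; the approximate unit $(\chi_k)$ for $\kK(E)$; and one for $\kK(M)$ with ranges in $M_0$. We take all the approximate units to consist of even positive contractions. Fix also homogeneous sequences $(a'_m)$ and $(b'_m)$ spanning dense subspaces of $A$ and $B$.

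\begin{lemma}
\label{lem:choice}
There are convex combinations $S_n,T_n,a_n,b_n,u_n,z_n$ of the terms of index at least $n$ in these six sequences, respectively, such that with $s_n=S_n\ox1$ and $t_n=\Lambda(T_n)$:\\
1) for all $m,n$, the operators
\[
[S_n,a_m],\quad[T_n,b_m],\quad[t_n,a_m],\quad[t_n,u_m],\quad[t_n,s_m],\quad[s_n,z_m],\quad[t_n,z_m]
\]
are compact, of norm at most $2^{-\max(m,n)}$;\\
2) for all $m,n$, the operators
\[
[S_n,a'_m],\quad[T_n,b'_m],\quad[t_n,a'_m],\quad
\hat T_nv\ket{x_{\pm m}}-v\ket{\gamma x_{\pm m}}T_n,\quad s_nz_m,\quad t_nz_m
\]
are compact, and they have norm at most $2^{-n}$ when $m<n$.
\end{lemma}
\begin{proof}
Compactness holds for any choice. It follows from the Kasparov module axioms, the choice of frame, Lemma \ref{lem:conn} and the compactness of $z_m$.

Choose the elements in the order $S_1,T_1,a_1,b_1,u_1,z_1,S_2,\dots$, and impose each estimate when choosing the last element that occurs in it. Each choice is then subject to finitely many estimates, on operators that depend linearly on the element being chosen. As that element runs through its original sequence, these operators are bounded and tend to $0$ pointwise. Indeed, the powers of $G_1$ and $G_2$ tend to $0$ pointwise, and the approximate units tend to $1$ pointwise. So Lemma \ref{lem:convex} provides the choice.
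\end{proof}

In the notation of the Appendix, define
\[
S=\sum S_n,\qquad T=\sum T_n,\qquad t=\sum t_n,\qquad D=\sum(s_n+t_n).
\]
Note that
\begin{equation}
\label{eq:rows}
\sum_{n\geq1}2^{-\max(m,n)}=(m+1)2^{-m},
\end{equation}
which is summable over $m$. By Lemmas \ref{lem:choice} and \ref{lem:sa}, the operators $t$ and $D$ are self-adjoint and regular, and $M_1=\operatorname{span}\bigcup_mz_mM\subset M_0$ is a core for both. For $S$ and $T$ we use the functional calculus.

\begin{lemma}
\label{lem:lift}
The operator $S$ is self-adjoint and regular. Its series converges on all of $\Dom S$, and the resolvents of the partial sums converge pointwise to $(S\pm i)^{-1}$. For $a\in A$, the operators $a(S\pm i)^{-1}$ and $a\big(S(1+S^2)^{-1/2}-G_1\big)$ are compact. The same statements hold for $T$, $B$ and $G_2$. Finally $s:=S\ox1=\sum s_n$ and $\hat T=\sum\hat T_n$, with the same convergence properties.
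\end{lemma}
\begin{proof}
We have $S_n=f_n(G_1)$, where $f_n$ is an odd increasing polynomial with $f_n(1)=1$ and $|f_n(r)|\leq|r|^n$ on $[-1,1]$. So $f=\sum f_n$ converges locally uniformly on $(-1,1)$, and $f(r)\to\pm\infty$ as $r\to\pm1$. Since $C_0(-1,1)$ acts essentially, $f(G_1)$ is self-adjoint and regular, \cite[Chapter 10]{Lan}.

Bounded, locally uniform convergence of functions on $(-1,1)$ gives pointwise convergence of the corresponding operators. Applied to $(f+i)^{-1}\sum_{n\leq N}f_n$, this shows that $\sum S_n$ converges to $f(G_1)$ on $\Dom f(G_1)$. So $S$ is a symmetric extension of $f(G_1)$, and hence equals it. Applied to $(\sum_{n\leq N}f_n\pm i)^{-1}$, it gives the convergence of the resolvents.

As $a(1-G_1^2)$ is compact, so is $ag(G_1)$ for all $g\in C_0(-1,1)$. This covers the functions $(f\pm i)^{-1}$ and $f(r)(1+f(r)^2)^{-1/2}-r$. The same arguments apply to $G_2$, and the convergence arguments also apply to $G_1\ox1$ and $\hat G_2$.
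\end{proof}

\subsection{Constructing the correspondence}

Let $Q$ and $Q'$ be odd self-adjoint regular operators on two modules. Call an adjointable operator $Y$ between these modules \emph{smooth} if it maps $\Dom Q$ into $\Dom Q'$ and $dY=Q'Y-\gamma(Y)Q$ extends to a compact operator. Smooth operators are closed under $\gamma$, sums and products. By self-adjointness they are closed under adjoints, with $d(Y^*)=-(d(\gamma Y))^*$. They are complete in the norm $\|Y\|+\|dY\|$.

We equip $E$, $F$, $\hat F$ and $M$ with the operators $S$, $T$, $\hat T$ and $t$, and define
\begin{gather*}
\B=\{b\in B:b\text{ is smooth on }F\},\qquad
\cL=\{Y\in\End^*_B(E):Y\ox1\text{ is smooth on }M\},\\
\A=\{a\in A:a\text{ is smooth on }E\text{ and on }M\}.
\end{gather*}
Lemmas \ref{lem:choice} and \ref{lem:comm} give $a_m,a'_m\in\A$, $b_m,b'_m\in\B$ and $u_m,S_m\in\cL$. They also show that each $v\ket{x_j}$ is smooth. By \eqref{eq:rows},
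\begin{equation}
\label{eq:complete}
[S,a_m],\quad[t,a_m],\quad[T,b_m],\quad[t,u_m]\ \longrightarrow\ 0\quad\text{in norm},
\end{equation}
and the series
\[
R=\sum_{m,n}[t_n,s_m]=\sum_m[t,s_m]
\]
converges absolutely to a compact self-adjoint operator on $M$.

\begin{prop}
\label{prop:corr}
The algebra $\B$ is differentiable and has a bounded approximate unit, and $(\B,F_C,T)$ represents $y$. The frame $(x_i)$ is column finite, $1\ox_\nabla T=t$, and $(\A,\E_\B,S,\nabla)$ is a strongly complete correspondence for $(\B,F_C,T)$ representing $x$.
\end{prop}
\begin{proof}
\emph{The algebras.} The graded $*$-algebras $\A$ and $\B$ are dense. By Lemma \ref{lem:lift}, $(\A,E_B,S)$ and $(\B,F_C,T)$ are unbounded Kasparov modules representing $x$ and $y$. The map $b\mapsto(b,[T,b])$ identifies $\B$ with a closed subspace of $B\oplus\kK(F)$, so $\B$ is separable and complete. For $b\in\B$,
\begin{equation}
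\label{eq:au}
[T,b_mb-b]=[T,b_m]b+(b_m-1)[T,b]\to0
\end{equation}
in norm, by \eqref{eq:complete} and the compactness of $[T,b]$. Taking adjoints, we see that $(b_m)$ is a bounded two-sided approximate unit for $\B$.

\emph{The connection operator.} An element $e\in E$ lies in $\E$ exactly when $v\ket e$ is smooth. Indeed, a column in $\cH_{\B^+}$ is the limit of its truncations, which are smooth. Conversely, if $v\ket e$ is smooth then its entries lie in $\B$, and the column of their commutators with $T$ is compact, so its tails tend to $0$ in norm. In particular the frame is column finite.

For $\zeta\in\E\ox_\B\Dom T$ we now have $v\zeta\in\Dom\hat T$. By Lemma \ref{lem:lift}, the series $\sum t_n\zeta=\sum v^*\hat T_nv\zeta$ converges to $v^*\hat Tv\zeta$. As $\E\ox_\B\Dom T$ contains $M_0$, it is a core for $t$. Hence $1\ox_\nabla T=t$. By \eqref{eq:complete} the module $\E$ is complete, which is condition 1) of Definition \ref{def:corr}. The approximate unit $(a_m)$ meets the requirement for strong completeness.

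\emph{The completions.} Let $\E'$ be the space of $e\in E$ for which $\ket e$ is smooth, and extend $\nabla$ to it by $\nabla(e)=t\ket e-\ket{\gamma e}T$. This space contains $\E$ and is complete in the norm of $\pi_\nabla$. Moreover $\ip{\E'}{\E'}\subset\B$ and $\cL\E'\subset\E'$, with
\begin{equation}
\label{eq:leibniz}
\nabla(Ye)=[t,Y]\ket e+\gamma(Y)\nabla(e),\qquad Y\in\cL,\ e\in\E'.
\end{equation}
For $e\in\E'$, the element $u_me$ is a finite linear combination of the $x_i\ip{x_i}{e}$, so it lies in $\E$. By \eqref{eq:complete}, \eqref{eq:leibniz} and the compactness of $\nabla(e)$, we have $\nabla(u_me)\to\nabla(e)$. Thus $\E^\nabla=\E'$, and $\nabla$ maps this space into $E\hotimes_B\Omega^1_T$.

Similarly, $\kK(E)\cap\cL$ is complete and contains $\Fin_\B(\E)$. For $K\in\kK(E)\cap\cL$ we have $\ip{x_i}{Kx_j}\in\B$, so $u_mKu_m\in\Fin_\B(\E)$. These operators converge to $K$ in the norm of $\pi_\nabla$, as in \eqref{eq:au}. Therefore
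\[
\kK(\E^\nabla)=\kK(E)\cap\cL,\qquad\text{and so}\qquad\cL\subset\End^*_\B(\E^\nabla).
\]
This proves condition 2).

\emph{The resolvents.} We have $\gamma((s\pm i)^{-1})=-(s\mp i)^{-1}$, and
\[
[t_n,(s\pm i)^{-1}]=(s\mp i)^{-1}\Big(\sum_m[t_n,s_m]\Big)(s\pm i)^{-1}.
\]
For the partial sums of $s$ this is an algebraic identity, and Lemma \ref{lem:lift} lets us pass to the limit. Summing over $n$ with Lemma \ref{lem:comm} gives $(S\pm i)^{-1}\in\cL$ and
\begin{equation}
\label{eq:res}
[t,(s\pm i)^{-1}]=(s\mp i)^{-1}R(s\pm i)^{-1}.
\end{equation}
For $a\in\A$ it follows that $a(S\pm i)^{-1}\in\kK(E)\cap\cL$, which proves condition 3).

For $e\in\E^\nabla$, Equation \eqref{eq:leibniz} shows that $R\ket e=\sum_m\big(\nabla(S_me)+s_m\nabla(e)\big)$ lies in $E\hotimes_B\Omega^1_T$. Put $e'=(S\pm i)^{-1}e\in\E^\nabla$. By \eqref{eq:leibniz} and \eqref{eq:res},
\[
\nabla(e')=(s\mp i)^{-1}\big(R\ket{e'}-\nabla(e)\big),
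\]
which lies in the domain of $S\ox1$ in $E\hotimes_B\Omega^1_T$. Since $Se'=e\mp ie'$, we find
\[
[\nabla,S]e'=\nabla(Se')+s\nabla(e')=\nabla(e)+(s\mp i)\nabla(e')=R(s\pm i)^{-1}\ket e.
\]
This is a fixed bounded operator times a corner of $\pi_\nabla(e)$, so it is completely bounded as a function of $e$. This proves condition 4).
\end{proof}

\subsection{The product}

The last step could be deduced from the general results of \cite{LM}. Since $R$ is bounded, a direct argument is short. It uses the following criterion.

\begin{thm}[{\cite[Lemma 10 and Theorem 13]{Kuc1}}]
\label{thm:kuc}
An unbounded Kasparov module $(\A,E\ox_BF,D)$ represents the product of $(\A,E_B,S)$ and $(\B,F_C,T)$ provided that:\\
1) for all $e$ in a dense graded subspace of $AE$, the graded commutator of $\big(\begin{smallmatrix}D&0\\0&T\end{smallmatrix}\big)$ with $\big(\begin{smallmatrix}0&\ket e\\ \bra e&0\end{smallmatrix}\big)$ is defined and bounded on $\Dom D\oplus\Dom T$;\\
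2) $\Dom D\subset\Dom(S\ox1)$;\\
3) for some real $\lambda$ and all $\zeta\in\Dom D$, we have $\ip{(S\ox1)\zeta}{D\zeta}+\ip{D\zeta}{(S\ox1)\zeta}\geq\lambda\ip\zeta\zeta$.
\end{thm}

\begin{thm}
\label{thm:main}
Suppose that $A,B,C$ are separable $\mathbb{Z}_2$-graded $C^*$-algebras, and take $x\in KK(A,B)$ and $y\in KK(B,C)$. Then $y$ is represented by an unbounded Kasparov module $(\B,F_C,T)$, and $x$ by a strongly complete correspondence $(\A,\E_\B,S,\nabla)$ for it, such that
\[
(\A,\ E\ox_BF,\ S\ox1+1\ox_\nabla T)
\]
is an unbounded Kasparov module representing $x\ox_By$. Moreover $\B$ has a bounded approximate unit $(b_m)$ with $\|[T,b_m]\|\to0$. The anticommutator of $S\ox1$ and $1\ox_\nabla T$, as a form on the intersection of their domains, is given by a compact operator.
\end{thm}
\begin{proof}
By Proposition \ref{prop:corr} and \eqref{eq:complete}, only the statements about $s+t$ and the anticommutator remain.

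For $\zeta$ in the core $M_1$ of $D$, both $\sum s_n\zeta$ and $\sum t_n\zeta$ converge. Passing to the limit from the partial sums gives $D\zeta=s\zeta+t\zeta$ and
\begin{equation}
\label{eq:form}
\ip{s\zeta}{t\zeta}+\ip{t\zeta}{s\zeta}=\ip\zeta{R\zeta},\qquad
\ip{D\zeta}{D\zeta}=\ip{s\zeta}{s\zeta}+\ip{t\zeta}{t\zeta}+\ip\zeta{R\zeta}.
\end{equation}
So $s$ and $t$ are bounded in the graph norm of $D$. Hence $\Dom D\subset\Dom s\cap\Dom t$, and \eqref{eq:form} holds on $\Dom D$. The symmetric operator $s+t$ extends the self-adjoint operator $D$, so $D=s+t$. In particular $\A\subset\Lip(D)$, and the anticommutator is $R$. The operators $s(D\pm i)^{-1}$ and $t(D\pm i)^{-1}$ are bounded and have densely defined formal adjoints, so they are adjointable.

Next we show that $D$ has locally compact resolvent. For $e\in\E$ the operator $\bra e$ is smooth, so $(T+i)\bra e(D\pm i)^{-1}$ is adjointable. Multiplying on the left by the compact operator $b^*(T+i)^{-1}$ shows that $\bra{eb}(D\pm i)^{-1}$ is compact for all $b\in B$. By density, $K(D\pm i)^{-1}$ is compact for all $K\in\kK(E)$. For $a\in A$ we have $a(S+i)^{-1}\in\kK(E)$, so
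\[
(1-u_m)a(D\pm i)^{-1}=(1-u_m)a(s+i)^{-1}\cdot(s+i)(D\pm i)^{-1}\to0
\]
in norm. Thus $a(D\pm i)^{-1}$ is compact, and $(\A,M,D)$ is an unbounded Kasparov module.

It remains to apply Theorem \ref{thm:kuc}. Condition 2) has been proved, and \eqref{eq:form} gives condition 3) with $\lambda=-\|R\|$. For condition 1), take $e$ in the dense graded subspace $(1+S^2)^{-1}\E^\nabla$ of $E=AE$, which is contained in $\E^\nabla\cap\Dom S$. Then $\ket e$ maps $\Dom T$ into $\Dom s\cap\Dom t$, and
\[
D\ket e-\ket{\gamma e}T=\ket{Se}+\nabla(e)
\]
is adjointable. The corresponding statement for $\bra e$ follows by taking adjoints. Hence $D$ represents $x\ox_By$.
\end{proof}

\appendix
\section{Series of self-adjoint operators}

Let $X_n$ be odd self-adjoint adjointable operators on a $C^*$-module $M$. The vectors $\xi$ for which $\sum X_n\xi$ converges form a graded submodule, on which the sum is symmetric. When this submodule is dense, we write $\sum X_n$ for the closure of the sum.

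\begin{lemma}
\label{lem:comm}
Let $Q=\sum X_n$ on $M$ and $Q'=\sum X'_n$ on $M'$, and let $Y:M\to M'$ be adjointable. If $\sum(X'_nY-\gamma(Y)X_n)$ converges in norm to $Z$, then $Y$ maps $\Dom Q$ into $\Dom Q'$, and $Q'Y-\gamma(Y)Q=Z$ on $\Dom Q$.
\end{lemma}
\begin{proof}
If $\sum X_n\xi$ converges, then $\sum X'_nY\xi$ converges to $\gamma(Y)Q\xi+Z\xi$. Now take closures.
\end{proof}

The last lemma is a form of the classical cut-off argument for Dirac operators on complete manifolds, which is also the model for \cite[Section 3.4]{MR}.

\begin{lemma}
\label{lem:sa}
Let $z_m$ be even positive contractions on $M$ tending to $1$ pointwise. Suppose that $\sum_n\|X_nz_m\|<\infty$ for each $m$, and that $\sum_n\|[X_n,z_m]\|\to0$ as $m\to\infty$. Then $Q=\sum X_n$ is self-adjoint and regular, and $\operatorname{span}\bigcup_mz_mM$ is a core for $Q$.
\end{lemma}
\begin{proof}
The series converges on each $z_mM$, so $Q$ is defined. Put $Z_m=\sum_n[X_n,z_m]$, so that $\|Z_m\|\to0$. For $\xi\in\Dom Q$, Lemma \ref{lem:comm} gives $Qz_m\xi=z_mQ\xi+Z_m\xi\to Q\xi$. This proves the statement about the core.

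The operator $Q_m=\sum_nz_mX_nz_m$ is bounded and self-adjoint, and $[Q_m,z_m]=z_mZ_mz_m\to0$. So the contractions $r_m=(Q_m\pm i)^{-1}$ satisfy $\|[r_m,z_m]\|\to0$, and therefore $(1-z_m^2)r_m\to0$ pointwise. Since $Qz_m^2=Q_m+Z_mz_m$, we have for all $\xi\in M$
\[
(Q\pm i)z_m^2r_m\xi=\xi+Z_mz_mr_m\xi\mp i(1-z_m^2)r_m\xi\to\xi.
\]
Thus $Q$ is closed and symmetric and $Q\pm i$ have dense range. It follows that $Q$ is self-adjoint and regular, \cite[Lemmas 9.7 and 9.8]{Lan}.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{AP} C.~A. Akemann and G.~K. Pedersen, \emph{Ideal perturbations of elements in $C^*$-algebras}, Math. Scand. {\bf 41} (1977), 117--139.

\bibitem{Arv} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. {\bf 44} (1977), 329--355.

\bibitem{BJ} S. Baaj and P. Julg, \emph{Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens}, C. R. Acad. Sci. Paris {\bf 296} (1983), 875--878.

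\bibitem{Bla} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{DM} K. van den Dungen and B. Mesland, \emph{Homotopy equivalence in unbounded $KK$-theory}, Ann. $K$-Theory {\bf 5} (2020), 501--537.

\bibitem{GMR} M. Goffeng, B. Mesland and A. Rennie, \emph{Untwisting twisted spectral triples}, arXiv:1903.02463.

\bibitem{Haa} U. Haagerup, \emph{All nuclear $C^*$-algebras are amenable}, Invent. Math. {\bf 74} (1983), 305--319.

\bibitem{Hig} N. Higson, \emph{On a technical theorem of Kasparov}, J. Funct. Anal. {\bf 73} (1987), 107--112.

\bibitem{Kaad} J. Kaad, \emph{On the unbounded picture of $KK$-theory}, SIGMA {\bf 16} (2020), 082.

\bibitem{KL} J. Kaad and M. Lesch, \emph{Spectral flow and the unbounded Kasparov product}, Adv. Math. {\bf 248} (2013), 495--530.

\bibitem{Kas} G.~G. Kasparov, \emph{Equivariant $KK$-theory and the Novikov conjecture}, Invent. Math. {\bf 91} (1988), 147--201.

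\bibitem{Kuc1} D. Kucerovsky, \emph{The $KK$-product of unbounded modules}, $K$-Theory {\bf 11} (1997), 17--34.

\bibitem{Kuc2} D. Kucerovsky, \emph{A lifting theorem giving an isomorphism of $KK$-products in bounded and unbounded $KK$-theory}, J. Operator Theory {\bf 44} (2000), 255--275.

\bibitem{Lan} E.~C. Lance, \emph{Hilbert $C^*$-Modules}, Cambridge Univ. Press, 1995.

\bibitem{LM} M. Lesch and B. Mesland, \emph{Sums of regular self-adjoint operators in Hilbert-$C^*$-modules}, J. Math. Anal. Appl. {\bf 472} (2019), 947--980.

\bibitem{Mes} B. Mesland, \emph{Unbounded bivariant $K$-theory and correspondences in noncommutative geometry}, J. Reine Angew. Math. {\bf 691} (2014), 101--172.

\bibitem{MR} B. Mesland and A. Rennie, \emph{Nonunital spectral triples and metric completeness in unbounded $KK$-theory}, arXiv:1502.04520 (February 2015); J. Funct. Anal. {\bf 271} (2016), 2460--2538.

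\bibitem{Voi} D. Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. {\bf 21} (1976), 97--113.

\end{thebibliography}

\end{document}
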